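\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\T{{\mathbb T}}
\newcommand\E{{\mathbb E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cX{\mathcal{X}}
\newcommand\bn{\mathbf{n}}
\renewcommand\phi{\varphi}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Top{\mathrm{Top}}
\newcommand\Pict{\mathrm{Pict}}
\newcommand\Tree{\mathrm{Tree}}
\newcommand\id{\mathrm{id}}

\begin{document}

\title[Classifying and counting basins of infinity]{Classifying and counting polynomial basins of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the pictograph of DeMarco and Pilgrim to a complete invariant of topological conjugacy for polynomial basins of infinity. We also give a closed formula, valid in every degree, for the number of conjugacy classes with a given pictograph. We deduce that the number of structurally stable conjugacy classes of length $n$ in the shift locus of degree $d\geq 3$ has order of magnitude $d^{(d-2)n}/2^{\log^* n}$, where $\log^*$ is the iterated logarithm. In degree 3, our results prove a conjecture of DeMarco and Schiff and answer a question of DeMarco and McMullen.
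\end{abstract}


\maketitle

\section{Introduction}

This article concerns the dynamics of a complex polynomial $f$ of degree $d$ on its basin of infinity
$$X(f)=\{z\in\C: f^n(z)\to\infty\},$$
up to orientation-preserving topological conjugacy. The polynomials with connected Julia set give one conjugacy class of basins, and the remaining polynomials with only one critical point give another. We exclude these two classes throughout, so $d\geq 3$. When the Julia set is a Cantor set, the sphere is the end compactification of $X(f)$, and classifying basins is the same as classifying the polynomials themselves.

DeMarco and Pilgrim \cite{DP} attach to $f$ a {\em pictograph} $\cD$. It is a tree of finite laminations, labelled by the critical orbits. Their main theorem says that $\cD$ is a conjugacy invariant and that the number $\Top(\cD)$ of conjugacy classes with pictograph $\cD$ can be found by an inductive algorithm. This number can exceed 1, and they give a formula for it in degree 3. Our goal is to supply the missing invariant, to find the formula in all degrees, and to determine how many conjugacy classes there are in total.

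Call a vertex of $\cD$ {\em marked} if its labels do not all lie in one place, and let $\Sigma$ be the set of marked vertices. It contains the $N$ fundamental vertices $v_0,\ldots,v_{N-1}$; let $\Sigma^-$ be the set of its other elements. To each vertex $v$ we associate a rational linear form $\ell_v$ on $\R^N$, a sum of relative moduli that can be read from $\cD$; see (\ref{ell}). Set $\T=\R/\Z$ and
$$H(\cD)=\T^{\Sigma}\big/\{(\ell_v(t))_{v\in\Sigma}: t\in\R^N\}.$$
In \S\ref{sec:phase} we define the {\em phase} of a basin with pictograph $\cD$. It is an element of $H(\cD)$, well defined up to the finite ambiguity in numbering the critical points.

\begin{theorem}\label{complete}
Two basins of infinity are topologically conjugate if and only if they have the same pictograph and the same phase.
\end{theorem}

Let $\Gamma$ be the group of permutations of the critical points that preserve $\cD$. An element $\gamma\in\Gamma$ permutes $\Sigma$. If $v\in\Sigma$ has period $m_v$ under $\gamma$, then $\gamma^{m_v}$ rotates the lamination at $v$ through an angle $\rho_v\in\T$. Let $\Gamma_0$ be the set of $\gamma$ for which the congruences
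\begin{equation}\label{system}
m_v\,\ell_v(t)\equiv \rho_v-d\,m_v\,\rho_{v_0}\pmod 1,\qquad v\in\Sigma,
\end{equation}
have a solution $t\in\R^N$. Let $\Lambda_\gamma\subset\Z^N$ be the group of solutions of the homogeneous system, and let $d_v$ be the local degree at $v$.

\begin{theorem}\label{formula}
Let $\cD$ be a pictograph of any degree. If $\Sigma$ is finite, then
$$\Top(\cD)=\frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma_0}\frac{1}{[\Z^N:\Lambda_\gamma]}\prod_{v\in\Sigma^-/\langle\gamma\rangle}d_v .$$
If $\Sigma$ is infinite, then $\Top(\cD)=2^{\aleph_0}$.
\end{theorem}

We next sum over pictographs. Call $f$ {\em stable} if its $d-1$ critical points all escape and no two of their escape rates have a ratio in $d^{\Z}$. These are the structurally stable polynomials in the shift locus \cite{McS}, \cite{DP:heights}. The {\em length} of $f$ is the least $n$ such that the ratio of the largest critical escape rate to the smallest is less than $d^n$. Let $\Top_d(n)$ be the number of conjugacy classes of stable polynomials of degree $d$ and length $n$. We write $\log^*x$ for the number of times the natural logarithm must be applied to $x$ to obtain a number $\leq 1$. The symbol $\asymp$ means equality up to positive factors bounded in terms of $d$.

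\begin{theorem}\label{growth}
For every $d\geq 3$,
$$\Top_d(n)\asymp \frac{d^{(d-2)n}}{2^{\log^* n}}
\qquad\mbox{and}\qquad
\lim_{n\to\infty}\frac{\Top_d(n+1)}{\Top_d(n)}=d^{d-2}.$$
\end{theorem}

\noindent
Since $\log^*$ has jumps, the second statement shows that the first cannot be sharpened to an asymptotic equality with a constant factor.

The method also counts coarser invariants. Let $\Pict_d(n)$ and $\Tree_d(n)$ be the numbers of pictographs and of simplicial polynomial trees \cite{DM} arising from stable polynomials of length $n$.

\begin{theorem}\label{coarse}
For every $d\geq 3$, we have $\frac1n\log\Tree_d(n)\to(d-2)\log d$. In degree 3,
$$\Pict_3(n)\asymp 3^n/n^{\log_3 2}.$$
\end{theorem}

\noindent
Thus the mean of $\Top(\cD)$ over stable cubic pictographs of length $n$ has order $n^{\log_32}/2^{\log^*n}$. We do not determine the exact order of $\Pict_d(n)$ for $d>3$.

\bigskip\noindent{\bf Motivation and context.}
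The twisting of cubic polynomials was analyzed by Branner and Hubbard \cite{BH} and by Branner \cite{Branner}, and the general deformation theory is due to McMullen and Sullivan \cite{McS}. In degree 3, Theorem \ref{formula} recovers the count of \cite[Theorem 9.1]{DP}. In higher degrees, the algorithm of \cite[\S11]{DP} proceeds level by level, keeping track of conformal classes, their automorphisms and their twist periods. When $\Gamma$ is trivial, our formula is a closed form of that procedure. The main new point in Theorem \ref{formula} is that arbitrary symmetries are accounted for by the congruences (\ref{system}). An algebraic interpretation of the count is announced in \cite{DP} for a sequel; we do not know of its appearance.

DeMarco and Schiff \cite{DS} computed $\Top_3(n)$ for $n\leq 21$. They noted that its exponential growth rate is at most $\log 3$, by \cite{BDK}. They asked whether equality holds, and they conjectured that the ratios of consecutive terms tend to 3. Earlier, DeMarco and McMullen \cite{DM} had asked whether the number of cubic trees has an exponential growth rate. Theorems \ref{growth} and \ref{coarse} settle these three questions and their analogs in all degrees.

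The closest enumeration known to us is due to Calegari \cite{Calegari}. He counts certain components in one-dimensional slices of the shift locus by means of unbordered words, without passing to the quotient by twisting. Our coding by digits in \S\ref{sec:random} is similar to his. Random critical portraits appear in \cite{DF}, and the slow recurrence of a random kneading sequence is an idea found in \cite{Smirnov}.

The iterated logarithm has a simple source. A typical critical orbit needs a time exponential in $l$ to return to the critical puzzle piece of level $l$. So about $\log^*n$ nested returns fit into an orbit of length $n$. Each of them doubles the order of the twisting monodromy.

\bigskip\noindent{\bf Structure of the article.}
There are two parts.

\medskip\noindent{\bf Part I. Classification.}
Section \ref{sec:gluing} recalls the constructions of \cite{DP} and describes the symmetries of a labelled lamination. Sections \ref{sec:phase} and \ref{sec:formula} contain the proofs of Theorems \ref{complete} and \ref{formula}.

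\medskip\noindent{\bf Part II. Growth.}
Section \ref{sec:random} expresses the counts as expectations over random words. Sections \ref{sec:growth} and \ref{sec:coarse} estimate these expectations and prove Theorems \ref{growth} and \ref{coarse}.

\bigskip\bigskip
\begin{center}\textsc{{\bf I. Classification}}\end{center}
\nopagebreak

\section{Gluings and pictographs}\label{sec:gluing}

In this section we fix notation and show that an isomorphism of pictographs can be made compatible with the dynamics. Isometries always preserve orientation. Thus two isometries between the same circles of length 1 differ by an element of $\T$.

\subsection{The tree and its circles}
Let $G=\lim d^{-k}\log^+|f^k|$ be the escape rate of $f$, also called the {\em height}. Let $c_0,\ldots,c_{d-2}$ be the critical points, listed with multiplicity, and set $M=\max G(c_i)$. A {\em vertex} is a connected component of a level set $\{G=d^kG(c_i)\}$, where $k\in\Z$ and $G(c_i)>0$. The vertices cut $X(f)$ into annuli. These are the edges of a tree, on which $f$ induces a simplicial map $F$. We write $u\geq v$ if $u$ is on the path from $v$ to $\infty$. Let $v_0=\{G=M\}$, let $v_1,v_2,\ldots$ be the successive vertices above it, and define $N$ by $Fv_0=v_N$. The vertices $v_0,\ldots,v_{N-1}$ are {\em fundamental}.

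For a vertex $v$, let $v^+$ be the next vertex above it and $A_v$ the annulus between them. Let $U_v$ be the open disk formed by $A_v$ and all that it surrounds, and let $d_v$ be the degree of $f$ on $A_v$. Denote by $C_v$ and $C_v^+$ the lower and upper ideal boundary circles of $A_v$, with the metric $|\partial G|$ scaled to length 1.

The level curve $v$ is the quotient of $C_v$ by a finite lamination. The classes of the lamination are the points of $v$. Its gaps correspond to the bounded components of $\C\setminus v$, and hence to the vertices $u$ with $u^+=v$. The circle $C_u^+$ is formed by joining the arcs of that gap. The polynomial induces affine covers $C_v\to C_{Fv}$ and $C_v^+\to C_{Fv}^+$ of degree $d_v$, and the first takes classes onto classes.

The tree, the laminated circles $C_v$, the correspondence between gaps and edges, and the covers $C_v\to C_{Fv}$ make up the {\em tree of local models} $\cX(f)$ of \cite[\S4]{DP}, with the heights forgotten. An isomorphism $\Phi:\cX(f)\to\cX(g)$ consists of an isomorphism of trees and isometries $\Phi_v:C_v\to C_{\Phi v}$ respecting all of this structure. The map $\Phi_{v^+}$ induces an isometry $\Phi_v^+:C_v^+\to C^+_{\Phi v}$.

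\subsection{Gluing and twisting}
A {\em gluing} is a family of isometries $\iota_v:C_v^+\to C_v$ that commutes with the dynamics. The gradient lines of $G$ define a gluing $\iota^f$.

For $t=(t_0,\ldots,t_{N-1})\in\R^N$, let $v\mapsto t_v$ be the unique real function with $t_{v_j}=t_j$ for $j<N$ and $t_{Fv}=d_vt_v$ for all $v$. If $F^lv=v_j$ with $j<N$, then $t_v=t_j/\deg(f^l|A_v)$. For $v<v_N$, set
\begin{equation}\label{ell}
\ell_v(t)=\sum_{v\leq u<v_N}t_u .
\end{equation}
The following facts are known; see \cite{McS} and \cite[\S\S4, 6]{DP}.

\begin{prop}\label{known}
{\rm (a)} Every gluing of $\cX(f)$ is realized by the basin of a polynomial. The heights of the fundamental vertices may be prescribed arbitrarily, subject to $0<G(v_0)<\cdots<G(v_{N-1})<d\,G(v_0)$.

{\rm (b)} The basins of $f$ and $g$ are topologically conjugate if and only if there are an isomorphism $\Phi:\cX(f)\to\cX(g)$ and $t\in\R^N$ such that
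\begin{equation}\label{conj}
\Phi_v\circ\iota_v^f=\iota^g_{\Phi v}\circ\Phi_v^+ +t_v\qquad\mbox{for all } v.
\end{equation}
If the heights agree, the conformal conjugacies correspond to the solutions with $t=0$.
\end{prop}

\proof
Part (a) is \cite[Theorem 4.1 and Proposition 4.3]{DP}. We recall the reason for (b). Near $\infty$ both maps are conformally conjugate to $z^d$. A conjugacy preserves the fibers of all iterates, and hence preserves the family of circles $|z|=r$. On each circle it commutes with the rotations of order $d^k$, so it is a rotation. By pulling back, it is an isometry on every level curve, and it induces an isomorphism $\Phi$. In flat coordinates on $A_v$ it has the form $(x,y)\mapsto(x+\alpha(y),\beta(y))$. The increment $t_v$ of $\alpha$ from top to bottom satisfies $t_{Fv}=d_vt_v$ and (\ref{conj}).

Conversely, given (\ref{conj}), use $\Phi_v$ on each level curve $v$ and the affine map with shear $t_v$ on each $A_v$. These maps fit together to form a conjugacy.
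\qed

\subsection{Marked vertices}
The {\em spine} consists of the vertices with $d_v>1$. Let $S$ be the set of spine vertices $v<v_N$. A {\em position} at $v$ is a class or a gap of its lamination. We give a position the label $k_i$ if it contains $f^k(c_i)$, where $k\geq 0$. The {\em pictograph} $\cD(f)$ is the tree $S$ together with its labelled laminations. In \cite{DP} the diagram at $v_N$ is also included, but it is determined by the one at $v_0$, because $C_{v_N}$ is the quotient of $C_{v_0}$ by the rotation $1/d$.

The number of labels of the form $0_i$ at $v$ is $d_v-1$. If $0_i$ is one of them, then an iterate $F^kv<v_N$ lies in $S$ exactly when $k_i$ labels a vertex of $S$ whose distance to $v_N$ is smaller by $kN$. So $d_v$ and $\ell_v$ can be read from the pictograph.

Let $\gamma$ be a permutation of the indices $i$. An {\em isomorphism of type $\gamma$} from $\cD(f)$ to $\cD(g)$ is an isomorphism $\phi$ of rooted trees, together with isometries $\phi_v:C_v\to C_{\phi v}$ that match the laminations and match each label $k_i$ with $k_{\gamma(i)}$. It induces maps $\phi_v^+$ for all $v\in S$; for $v=v_{N-1}$ we use the map that $\phi_{v_0}$ induces on $C_{v_N}$. Two pictographs are the same if there is an isomorphism of some type between them. The group $\Gamma$ consists of the types of the automorphisms of $\cD$.

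A vertex $v\in S$ is {\em marked} if at least two of its positions are labelled. Every fundamental vertex is marked. Indeed, $v_0$ contains a critical point and $f$ has another, while each of $v_1,\ldots,v_{N-1}$ has a labelled point and a labelled gap. Let $K_v\subset\T$ be the group of rotations that preserve the lamination at $v$ and fix every labelled position.

\begin{lemma}\label{symmetry}
{\rm (a)} A nonzero rotation $r$ preserving a finite lamination fixes at most one position. If it fixes a gap, then it rotates the circle of that gap by $r$. In particular, $K_v=0$ for every marked $v$.

{\rm (b)} Let $v<v_0$ be in $S$, and let $w=F^mv$ be its first return to $S$. Suppose $f^m$ sends all labelled positions of $v$ to one position $E$ of $w$. If the rotation $d_vr$ preserves the lamination at $w$ and fixes $E$, then $r\in K_v$. In particular, $1/d_v\in K_v$ for every unmarked $v\in S$.
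\end{lemma}

\proof
(a) Drawn in the unit disk, the positions are disjoint convex sets, and an invariant one must contain the center. If a gap is invariant, then every arc of length $r$ contains the fraction $r$ of its total length.

(b) The map $f^m:U_v\to U_w$ has degree $d_v$. Its critical values lie in $E$, which we regard as a point or a disk in the plane. So it restricts to a connected cyclic cover of the annulus $U_w\setminus E$, and $E$ has exactly one preimage $E'$. All labels of $v$ are on $E'$. The rotation $d_vr$ extends to a homeomorphism of $U_w$ preserving $w$ and $E$. This homeomorphism has $d_v$ lifts to $U_v$. Each preserves $v$ and $E'$, and one of them acts on $C_v$ as the rotation $r$.
\qed

\medskip
An automorphism of type $\gamma$ acts on $S$ in a way that depends only on $\gamma$, since a vertex is determined by its height and any one of its labels. By (a), the same holds for its action on the marked circles. Thus $m_v$ and $\rho_v$ in (\ref{system}) are well defined.

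\subsection{Extending isomorphisms}
An isomorphism $\cX(f)\to\cX(g)$ preserves local degrees. It therefore matches critical points and critical ends with their multiplicities, and it restricts to an isomorphism of pictographs of some type $\gamma$. We then say that it has type $\gamma$. An object is {\em defined to depth $p$} if it is defined at the vertices above $v_0$ and at those at most $p$ edges below $v_0$. The next lemma is a more precise form of \cite[Proposition 7.2]{DP}, proved by the same induction.

\begin{lemma}\label{extension}
Let $\phi:\cD(f)\to\cD(g)$ have type $\gamma$. Its restriction to the fundamental vertices determines an isomorphism $\cX(f)\to\cX(g)$ to depth 0. Every isomorphism $\Phi$ of type $\gamma$ defined to depth $p-1$ extends, with type $\gamma$, to depth $p$. The new maps $\Phi_v$ are unique, except that at each unmarked $v\in S$ one may add any multiple of $1/d_v$.
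\end{lemma}

\proof
For the first statement, push the maps $\phi_{v_j}$ forward by the dynamics. Now let $v$ have depth $p$. The map $\Phi_{v^+}$ determines a vertex $\Phi v$ of the same degree, with $F\Phi v=\Phi Fv$. If $d_v=1$, then $\Phi_v$ must be the unique lift of $\Phi_{Fv}$.

Suppose $v\in S$. The labels show that $\Phi v=\phi v$. Let $w=F^mv$ be the first return to $S$. The lifts of $\Phi_{Fv}$ are the same as the lifts of $\Phi_w$; write one of them as $\phi_v+r$. We need a lift with $r\in K_v$. If $d_vr=0$, then $\phi_v$ is itself a lift. In any case, $\phi_v$ descends to the isometry $\Phi_w-d_vr$. Like $\Phi_w$, this isometry respects the laminations and the labels $(k+m)_i$ that come from labels $k_i$ of $v$. So the rotation $d_vr$ preserves the lamination at $w$ and fixes the positions of these labels. If $d_vr\neq0$, these positions coincide by Lemma \ref{symmetry}(a), and then $r\in K_v$ by Lemma \ref{symmetry}(b).

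Two admissible lifts differ by an element of $K_v$ of order dividing $d_v$. The last statement therefore also follows from Lemma \ref{symmetry}.
\qed

\section{The phase}\label{sec:phase}

In this section we define the phase and prove Theorem \ref{complete}.

\subsection{Definition}
Let $\phi:\cD(f)\to\cD(g)$ be an isomorphism. For $v\in S$, define $\delta_v(\phi)$ and $\Delta_v(\phi)$ in $\T$ by
$$\phi_v\circ\iota_v^f=\iota^g_{\phi v}\circ\phi_v^+ +\delta_v(\phi),
\qquad
\Delta_v(\phi)=\sum_{v\leq u<v_N}\delta_u(\phi).$$
Any other isomorphism of the same type has the form $(\phi_u+r_u)_u$ with $r_u\in K_u$. Note that $r_{v_0}=0$, so the induced map at $v_N$ is unchanged. By Lemma \ref{symmetry}(a), $\delta_u$ changes by $r_u-r_{u^+}$, and so $\Delta_v$ changes by $r_v$. Hence
\begin{equation}\label{well defined}
\mbox{for marked $v$, the angle $\Delta_v(\phi)$ depends only on the type of $\phi$.}
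\end{equation}
This argument involves only the vertices $u\geq v$.

Let $[\phi]\in H(\cD(f))$ be the class of $(\Delta_v(\phi))_{v\in\Sigma}$. The map $\phi$ identifies $H(\cD(f))$ with $H(\cD(g))$, and under this identification
\begin{equation}\label{additive}
[\psi\circ\phi]=[\psi]+[\phi].
\end{equation}
For each pictograph $\cD$, fix a polynomial $f$ with $\cD(f)=\cD$ to serve as an origin. The {\em phase} of a polynomial $g$ with this pictograph is the set of classes $[\phi]$, as $\phi$ ranges over the isomorphisms $\cD(f)\to\cD(g)$. It has at most $|\Gamma|$ elements.

\subsection{Proof of Theorem \ref{complete}}
By (\ref{additive}), it suffices to show that any two basins $X(f)$ and $X(g)$ are conjugate if and only if there is an isomorphism $\phi:\cD(f)\to\cD(g)$ with $[\phi]=0$. Necessity follows from (\ref{conj}).

Suppose then that $\Delta_v(\phi)=\ell_v(t)$ for all marked $v$. We construct, by induction on the depth, an isomorphism $\Phi$ of the same type as $\phi$ with $\delta_v(\Phi)=t_v$ at every vertex. Here $\delta_v(\Phi)$ is defined as above, for all $v$. Since $\Phi$ and the gluings commute with the dynamics, we always have $\delta_{Fv}(\Phi)=d_v\delta_v(\Phi)$.

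The fundamental vertices are marked, so $\delta_{v_j}(\phi)=t_j$ for $j<N$. This gives $\Phi$ to depth 0. Given $\Phi$ to depth $p-1$, extend it by Lemma \ref{extension}. At a vertex $v$ of depth $p$, the error $e_v=\delta_v(\Phi)-t_v$ satisfies $d_ve_v=0$. There are three cases.
\begin{enumerate}
\item If $d_v=1$, then $e_v=0$.
\item If $v$ is marked, then $e_v=\Delta_v(\Phi)-\ell_v(t)$ by induction, and this vanishes by (\ref{well defined}).
\item If $v\in S$ is unmarked, Lemma \ref{extension} allows us to replace $\Phi_v$ by $\Phi_v-e_v$, which removes the error.
\end{enumerate}
This completes the induction, and Proposition \ref{known}(b) provides the conjugacy.
\qed

\section{The number of classes with a given pictograph}\label{sec:formula}

In this section we prove Theorem \ref{formula}. We exhibit the conjugacy classes as the orbits of a group action and count the fixed points of each group element.

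\subsection{The action}
Fix $f$ with pictograph $\cD$. Let $\Aut$ be the group of pairs $(\gamma,\Phi)$, where $\Phi$ is an automorphism of $\cX(f)$ of type $\gamma$. By Lemma \ref{extension}, the projection $\Aut\to\Gamma$ is surjective. Its kernel $\cA$ acts trivially to depth 0. The group $\Aut\times\R^N$ acts on gluings by $\iota\mapsto\iota'$, where
\begin{equation}\label{action}
\iota'_{\Phi v}=\Phi_v\circ\iota_v\circ(\Phi_v^+)^{-1}-t_v .
\end{equation}
By Lemma \ref{extension} and Proposition \ref{known}, its orbits are the conjugacy classes with pictograph $\cD$.

Let $Z$ be the set of $\cA$-orbits of gluings that agree with $\iota^f$ to depth 0. Every conjugacy class is represented in $Z$. The transformation (\ref{action}) adds $\rho_{v_j}-\rho_{v_{j+1}}-t_j$ to $\iota_{v_j}$, where $\rho_{v_N}=d\rho_{v_0}$. So it preserves the gluings to depth 0 exactly when $(\gamma,t)$ lies in
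$$\Pi=\{(\gamma,t)\in\Gamma\times\R^N:\mbox{(\ref{system}) holds at the fundamental vertices}\}.$$
The group $\Pi$ is a central extension of $\Gamma$ by $\Z^N$, and
$$\Top(\cD)=|Z/\Pi|.$$

Define $Z_p$ in the same way as $Z$, using gluings to depth $p$. Then $Z_0$ is a point.

\begin{lemma}\label{tower}
The set $Z$ is the inverse limit of the $Z_p$. The fiber of $Z_p\to Z_{p-1}$ over the class of $\iota$ is $\prod_v B_v$, where $v$ ranges over the marked vertices of depth $p$ and $B_v$ is the set of the $d_v$ lifts of $\iota_{Fv}$.
\end{lemma}

\proof
An element of $\cA$ that fixes a gluing to depth $p$ is the identity to depth $p$, by (\ref{action}) and induction on the depth. So the fiber is the set of extensions of $\iota$, modulo the extensions of the identity automorphism from depth $p-1$ to depth $p$. An extension of $\iota$ is a choice of a lift of $\iota_{Fv}$ at each $v$ of depth $p$. Lemma \ref{extension} identifies all the choices at an unmarked vertex and none at a marked one.

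The same observation shows that if two gluings are equivalent to every depth, then the equivalences are unique and hence compatible. Finally, a point of the inverse limit is represented by a gluing built one depth at a time.
\qed

\begin{lemma}\label{fixed}
Suppose $\Sigma$ is finite, and let $(\gamma,t)\in\Pi$. If $t$ solves {\rm(\ref{system})}, then $(\gamma,t)$ has exactly $\prod_{v\in\Sigma^-/\langle\gamma\rangle}d_v$ fixed points in $Z$. Otherwise it has none.
\end{lemma}

\proof
Let $\iota$ represent a fixed point in $Z_{p-1}$. Choose $\Phi$ of type $\gamma$ so that $(\Phi,t)$ fixes $\iota$ itself. It acts on the fiber $\prod B_v$ by bijections $B_v\to B_{\gamma v}$.

Fix a marked $v$ of depth $p$, and put $m=m_v$. The automorphism $\Phi^m$ fixes each vertex $u\geq v$ and rotates $C_u$ by some $r_u$. We have $r_v=\rho_v$ and $r_{v_N}=dm\rho_{v_0}$. By (\ref{action}) and Lemma \ref{symmetry}(a), the $m$-th power of $(\Phi,t)$ adds $r_u-r_{u^+}-mt_u$ to the gluing at $u$. This quantity vanishes for $u>v$. Summing over $v\leq u<v_N$, we find that the return map of $B_v$ is translation by
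$$\rho_v-dm\rho_{v_0}-m\,\ell_v(t).$$
So the product of the sets $B_u$ along the orbit of $v$ contains $d_v$ fixed points if (\ref{system}) holds at $v$, and none otherwise. The outcome does not depend on $\iota$, and the lemma follows by induction on $p$.
\qed

\subsection{Proof of Theorem \ref{formula}}
If $\Sigma$ is infinite, then $|Z|=2^{\aleph_0}$ by Lemma \ref{tower}, while $\Pi$ is countable. Suppose $\Sigma$ is finite. The forms $\ell_v$ are rational, so $\Lambda_{\id}$ has finite index in $\Z^N$. It acts trivially on $Z$ by Lemmas \ref{tower} and \ref{fixed}. The quotient $\Pi/\Lambda_{\id}$ has order $|\Gamma|\,[\Z^N:\Lambda_{\id}]$. The number of its elements over $\gamma$ that satisfy (\ref{system}) is $[\Lambda_\gamma:\Lambda_{\id}]$ if $\gamma\in\Gamma_0$, and zero otherwise. Burnside's lemma and Lemma \ref{fixed} now give the formula.
\qed

\subsection{An example}
In the degree 5 example of \cite[\S11.8]{DP}, we have $N=1$, and $\Gamma$ has order 2. Its generator $\gamma$ has $\rho_{v_0}=1/2$ and interchanges the two elements of $\Sigma^-$. At each of them $d_v=2$, $\ell_v(t)=3t/2$ and $\rho_v=0$. Thus $\Lambda_{\id}=2\Z$, $\Lambda_\gamma=\Z$ and $\gamma\in\Gamma_0$. We obtain $\Top(\cD)=\frac12\left(\frac42+\frac21\right)=2$, as found there.

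\bigskip\bigskip
\begin{center}\textsc{{\bf II. Growth}}\end{center}
\nopagebreak

\section{A random model for stable polynomials}\label{sec:random}

From now on all polynomials are stable, so $N=d-1$. Set $q=d-2$. Number the critical points so that $f^{n_i}(c_i)\in v_i$. Then $n_0=0$, and $\bn=(n_1,\ldots,n_q)$ is a vector of positive integers whose largest entry is the length $n$. Write $|\bn|=\sum n_i$. Let $\Top(\bn)$ and $\Pict(\bn)$ be the numbers of conjugacy classes and of pictographs with this vector.

The critical points have distinct heights, so $\Gamma$ is trivial. Theorem \ref{formula} becomes
\begin{equation}\label{b over I}
\Top(\cD)=b/I,\qquad b=\prod_{v\in\Sigma^-}d_v,\qquad I=[\Z^N:\Lambda],
\end{equation}
where $\Lambda=\{t:\ell_v(t)\in\Z\mbox{ for all }v\in\Sigma\}$. In this section we construct a finite set $Y(\bn)$ of polynomials, coded by words, and prove:

\begin{prop}\label{mass}
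There is a constant $\kappa>0$, depending only on $d$, such that
$$\Top(\bn)=\kappa\, d^{|\bn|}\,\E_\bn[1/I]\qquad\mbox{and}\qquad\Pict(\bn)=\kappa\, d^{|\bn|}\,\E_\bn[1/b],$$
where $\E_\bn$ denotes the average over $Y(\bn)$.
\end{prop}

\subsection{Critical portraits}
Fix heights $h_0=M$ and $h_1,\ldots,h_q$ with $M<d^{n_1}h_1<\cdots<d^{n_q}h_q<dM$. Fix angles $\omega_0,\ldots,\omega_q\in(0,1)$ such that $1,\omega_0,\ldots,\omega_q$ are linearly independent over $\Q$. We choose $\omega_0$ last, so small that $\omega_0<d^{-2n}$ and
\begin{equation}\label{small}
\mathrm{dist}(x,d^{-n}\Z)>\omega_0\quad\mbox{whenever } d^kx\equiv\omega_i \mbox{ with } 0\leq k\leq n \mbox{ and } i\geq1.
\end{equation}
Let $Y(\bn)$ be the set of monic centered polynomials such that $G(c_i)=h_i$ for all $i$, the point $f(c_0)$ has external angle $\omega_0$, and $f^{n_i}(c_i)$ has external angle $\omega_i$ for $i\geq1$.

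An external ray is a gradient line of $G$, followed from $\infty$ until it meets a singular point of $G$, if it ever does. For $f\in Y(\bn)$, no gradient line joins two different points of the critical grand orbits. Otherwise iteration would give $d^k\omega_i\equiv d^{k'}\omega_j$ with $(k,i)\neq(k',j)$. So exactly two rays end at each $c_i$, and all forward images of $c_i$ lie on rays. Let $\Theta_i$ be the pair of angles of the rays ending at $c_i$.

The pairs $\Theta_0,\ldots,\Theta_q$ form a {\em critical portrait}: they are disjoint and unlinked, and each $d\,\Theta_i$ is a single angle $\beta_i$. We use the following case of a theorem of Kiwi (\cite[Chapter 2]{Kiwi:thesis}; see also \cite[\S3]{Kiwi}).

\begin{quote}
Suppose a critical portrait satisfies $d^k\beta_i\notin\Theta_j$ for all $i,j$ and all $k\geq0$. Then for any positive $h_0,\ldots,h_q$, exactly one monic centered polynomial has this portrait and these critical heights.
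\end{quote}

Consequently $Y(\bn)$ is in bijection with the set of portraits for which $\beta_0=\omega_0$ and $d^{n_i-1}\beta_i\equiv\omega_i$ for $i\geq 1$. Such a $\beta_i$ is specified by its first $n_i-1$ digits in base $d$. These form an arbitrary word
$$w_i=w_{i,1}\cdots w_{i,n_i-1}.$$
The portrait is then specified by the list $a$ of the first digits of its $2(d-1)$ angles.

Whether $a$ gives unlinked pairs depends only on the order of the $\beta_i$ in $[0,1)$. Renumbering the pairs shows that the number $\kappa_0$ of admissible lists is the same for every order. It is positive: if $\beta$ is the $j$-th smallest of the angles, assign to it the pair $\{(\beta+j-1)/d,(\beta+j)/d\}$. Thus
\begin{equation}\label{size}
|Y(\bn)|=\kappa_0\,d^{|\bn|-q}.
\end{equation}
Moreover, for the uniform probability on $Y(\bn)$, the digits $w_{i,k}$ are independent and uniformly distributed. The list $a$ takes boundedly many values. So in an upper bound for a probability, we may regard $a$ as fixed, at the cost of a bounded factor.

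\subsection{Proof of Proposition \ref{mass}}
We claim that each pictograph $\cD$ with vector $\bn$ belongs to exactly $d\,b$ elements of $Y(\bn)$. A polynomial in the shift locus is determined up to affine conjugacy by the conformal class of its basin \cite[\S1]{DP}. A monic centered representative amounts to a choice of B\"ottcher coordinate. By Proposition \ref{known}, we must therefore count gluings equipped with a B\"ottcher coordinate, modulo $\Aut=\cA$.

A gluing to depth 0 with a B\"ottcher coordinate is the same as a choice of origin on each of $C_{v_0},\ldots,C_{v_{N-1}}$. The prescribed angles leave $d$ choices on $C_{v_0}$ and one on each of the others. For each choice there are $b$ completions modulo $\cA$, by Lemma \ref{tower}. This proves the claim. The proposition follows from (\ref{b over I}) and (\ref{size}).
\qed

\subsection{Puzzle pieces}\label{pieces}
A {\em piece of level $l\geq0$} is a component $P$ of $\{G<M/d^{l-1}\}$. It is {\em critical} if it contains a critical point. Set $D(P)=\deg(f^l|P)$. For $i\geq1$, the point $f^k(c_i)$ lies in a piece of level $l$ if and only if $k+l\leq n_i$. Let $P_l(c_i)$ be the piece of level $l$ containing $c_i$. A vertex has {\em level $l$} if its height is in $[M/d^l,M/d^{l-1})$.

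Let $P$ have level $l<\min_{i\geq 1} n_i$. Then $f^l|P$ has no critical value of height $\geq M$. So $P$ contains exactly $N$ vertices of level $l$, one over each $v_j$. We denote them by $(P,j)$. Writing $\bar t=t_0+\cdots+t_{N-1}$, we have
\begin{equation}\label{forms}
\ell_{(P,j)}(t)=\frac{t_j+\cdots+t_{N-1}}{D(P)}+\sum_{P'\supsetneq P}\frac{\bar t}{D(P')} .
\end{equation}
The gaps of $(P,0)$ are the pieces of level $l+1$ in $P$, and there are at least two of them. The other vertices $(P,j)$ have trivial laminations. Thus, if $P$ is critical and $l\geq1$:
\begin{enumerate}
\item[(M1)] $(P,0)$ is marked if and only if the critical orbits meet at least two pieces of level $l+1$ in $P$;
\item[(M2)] for $j\geq1$, $(P,j)$ is marked if and only if $f^{n_j-l}(c_j)\in P$.
\end{enumerate}

Let $w_{i,0}$ be the smaller of the first digits of the two angles in $\Theta_i$. Write $w_i[k,l]=w_{i,k}\cdots w_{i,k+l-1}$. The {\em head of length $l$} of $f$ consists of the list $a$ and the words $w_1[1,l],\ldots,w_q[1,l]$.

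\begin{lemma}\label{coding}
Let $1\leq l<\min_{i\geq1} n_i$. There is a map $u\mapsto P(u)$ from words of length $l$ to pieces of level $l$ with the following properties.
\begin{enumerate}
\item Each piece $P$ has exactly $D(P)$ preimages. If $u$ is a prefix of $u'$, then $P(u')\subset P(u)$.
\item If $i\geq1$, $k\geq0$ and $k+l\leq n_i$, then $f^k(c_i)\in P(w_i[k,l])$.
\item For fixed $\omega_0$, the partition of the words into fibers depends only on the head of length $l$. In particular, it does not depend on $\bn$.
\end{enumerate}
\end{lemma}

\proof
The singular points of $G$ of height $\geq M/d^{l-1}$ are the points of $f^{-k}(c_0)$ with $k<l$. Two rays end at each of them. Call their angles a {\em pair of order $k$}. These angles satisfy $d^{k+1}x\equiv\omega_0$, so each lies less than $\omega_0$ to the right of a multiple of $d^{-l}$.

Let $J_u$ be the interval of angles beginning with $u$, with its initial segment of length $\omega_0$ removed. All rays with angles in $J_u$ enter the same piece of level $l$, which we call $P(u)$. The angles of the rays entering $P$ have total measure $D(P)d^{-l}$. The removed segments have total measure $d^l\omega_0<d^{-l}$. This proves (1), and (2) follows from (\ref{small}).

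The rays of a pair of order $<l$ avoid the pieces of level $l$. Two distinct pieces of level $l$ lie in different gaps of some vertex of level $<l$, and so they are separated by such rays. Thus $P(u)\neq P(u')$ if and only if some pair of order $<l$ separates $J_u$ from $J_{u'}$.

The only pair of order 0 is $\Theta_0$. The portrait divides the circle into $d$ unlinked sets, and multiplication by $d$ is injective on each. It follows that $\{x,x'\}$ is a pair of order $k\geq 1$ exactly when $\{dx,dx'\}$ is a pair of order $k-1$ and $\{x,x'\}$ is unlinked with every $\Theta_i$. By (\ref{small}), the last condition depends only on the first $k+1$ digits of the angles in the portrait. This proves (3).
\qed

\section{The growth of the number of conjugacy classes}\label{sec:growth}

From now on $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. Call $\bn$ {\em balanced} if $n_i\geq n/2$ for all $i\geq1$. In this section we prove the following, and then deduce Theorem \ref{growth}.

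\begin{prop}\label{expectation}
Let $\bn$ be balanced, with $n$ large, and let $\bn'=\bn+(1,\ldots,1)$. Then
$$\E_\bn[1/I]\asymp 2^{-\log^*n}\qquad\mbox{and}\qquad \big|\,\E_{\bn'}[1/I]-\E_\bn[1/I]\,\big|\leq Cn^{-c}.$$
\end{prop}

\subsection{Three estimates}
We assume that $\bn$ is balanced and $n$ is large. Set $\lambda=1-1/d$.

\begin{lemma}\label{return}
Let $i,j\geq1$ and $(k,j)\neq(0,i)$. The probability that $c_i$ and $f^k(c_j)$ lie in the same piece of level $l$ is at most $C\lambda^l$.
\end{lemma}

\proof
There are two pieces of level 1, and Lemma \ref{coding} divides the digits accordingly into two nonempty sets. There are boundedly many possible divisions, so we may fix one. If the event occurs, then $l\leq n_i$ and $k+l\leq n_j$, and for $1\leq s<l$ the points $f^s(c_i)$ and $f^{k+s}(c_j)$ share a piece of level 1. So $w_{j,k+s}$ lies in the same set as $w_{i,s}$. Reveal the digits of $w_j$ in order, after those of $w_i$ if $i\neq j$. Each of these $l-1$ conditions then has conditional probability at most $\lambda$.
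\qed

\medskip
The next estimate is standard; compare \cite{GO}.

\begin{lemma}\label{avoid}
A given word of length $l$ is absent from a random word of length $m$ with probability at most $2\exp(-cm\,d^{-l})$.
\end{lemma}

\proof
In a block of length $2d^l$, let $\xi$ count the occurrences that start in the first $d^l$ places. Then $\E\xi=1$. Two given occurrences at distance $s<l$ have joint probability at most $d^{-l-s}$, and those farther apart are independent. Hence $\E\xi^2\leq3$, and $\Pr(\xi>0)\geq1/3$ by the Cauchy--Schwarz inequality. Now use $\lfloor m/(2d^l)\rfloor$ disjoint blocks.
\qed

\begin{lemma}\label{logstar}
For each $A\geq1$ there is a constant $C_A$ with the following properties.
\begin{enumerate}
\item If $x_s\geq1$ and $x_{s+1}\leq e^{Ax_s}$ for all $s$, then $\log^*x_s\leq\log^*x_0+s+C_A$.
\item If $x_s\geq0$ and $x_{s+1}\leq A\log(2+x_s)$ for all $s$, then $x_s\leq C_A$ for some $s\leq\log^*x_0$.
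\end{enumerate}
\end{lemma}

\proof
For (1), choose $B\geq 1$ with $B\geq A+\log B$. Then $y_s=Bx_s$ satisfies $y_{s+1}\leq e^{y_s}$. For (2), the numbers $y_s=x_s/(2A)$ satisfy $y_{s+1}\leq\log y_s$ whenever $y_s$ exceeds a constant.
\qed

\subsection{The upper bound}
Set $L'=\lfloor\frac14\log_dn\rfloor$. Call $l\in\{1,\ldots,L'\}$ {\em deficient} if some word of length $l$ is absent from $w_1[1,d^{2l}]$. By Lemma \ref{avoid},
\begin{equation}\label{deficient}
\Pr(l\mbox{ is deficient})\leq 2d^l\exp(-c\,d^l).
\end{equation}
Let $l_0$ be the least positive integer greater than every deficient $l$. By (\ref{deficient}), we have $\E_\bn[2^{\log^*l_0}]\leq C$.

Write $P_l=P_l(c_1)$. Suppose $l_s$ has been defined and $l_0\leq l_s<L'$. By Lemma \ref{coding}, there is $k$ with $1\leq k\leq d^{2l_s}$ and $f^k(c_1)\in P_{l_s}$. Set $l_{s+1}=l_s+k$. The iterate $f^k$ maps the critical piece $P_{l_{s+1}}$ onto $P_{l_s}$, so
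$$D(P_{l_{s+1}})\geq2D(P_{l_s}).$$
Let $\sigma$ be the first index with $l_\sigma\geq L'$. Lemma \ref{logstar}(1) gives
$$\sigma\geq\log^*n-\log^*l_0-C.$$

We claim that $I\geq2^{\sigma-1}$. We may assume $\sigma\geq1$. Put $l=l_{\sigma-1}$. Since $l_0<l+1\leq L'$, the orbit of $c_1$ meets every piece of level $l+1$. So $(P_l,0)$ and $(P_{l-1},0)$ are both marked. By (\ref{forms}), their linear forms differ by $\bar t/D(P_l)$. Thus $D(P_l)$ divides $\bar t$ for every $t\in\Lambda$, and $I\geq D(P_l)\geq2^{\sigma-1}$, as claimed. Therefore
$$\E_\bn[1/I]\leq C\,2^{-\log^*n}\,\E_\bn[2^{\log^*l_0}]\leq C\,2^{-\log^*n}.$$

\subsection{The lower bound}
The following lemma describes a typical polynomial in $Y(\bn)$.

\begin{lemma}\label{typical}
There are integers $K,K_1,Q$, depending only on $d$, and an event $\cE$ of probability at least $3/4$ on which:
\begin{enumerate}
\item every marked vertex has level at most $K\log(n+2)$;
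\item every marked vertex $(P,j)$ with $j\geq1$ has level at most $K_1$;
\item for every critical piece $P$, the degree $D(P)$ divides $Q\,2^{\log^*n}$, and it divides $Q$ if $P$ has level at most $K_1$.
\end{enumerate}
\end{lemma}

\proof
Let $\cE$ be the event that
\begin{equation}\label{slow}
l\leq K\log\big(2+\min\{k,n_j-k\}\big)
\end{equation}
whenever $c_i$ and $f^k(c_j)$ share a piece of level $l$, with $i,j\geq1$ and $(k,j)\neq(0,i)$. By Lemma \ref{return}, it fails with probability at most $C\sum_{m\geq0}\lambda^{K\log(2+m)}$. This is less than $1/4$ for large $K$.

A marked vertex of level $l\geq1$ carries a label $0_i$ and a different label $k_j$, with $i,j\geq1$. The corresponding points share a piece of level $l$. This gives (1). In case (2), we may take $k=n_j-l$ by (M2). Then $l\leq K\log(2+l)$, so $l$ is bounded.

Let $P$ be critical of level $l\geq1$, and let $f^k(P)$ be the next critical piece in its orbit. By (\ref{slow}), the level of $f^k(P)$ is at most $K\log(2+l)$. If $l>K\log2$, then (\ref{slow}) also shows that $P$ contains just one critical point, so $D(P)=2D(f^k(P))$. By Lemma \ref{logstar}(2), if $K_1$ is large enough, at most $\log^*n$ such returns lead to a piece of level at most $K_1$. The degree of that piece divides $Q=(d!)^{K_1}$.
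\qed

\medskip
On $\cE$, formula (\ref{forms}) shows that $\Lambda$ contains every $t\in Q\Z^N$ for which $Q\,2^{\log^*n}$ divides $\bar t$. Hence $I\leq Q^N2^{\log^*n}$ on $\cE$, and
$$\E_\bn[1/I]\geq c\,2^{-\log^*n}.$$

\subsection{Consecutive lengths}
Choose angles $\omega_i$ that are suitable for both $\bn$ and $\bn'$. Let $p=\lfloor n/4\rfloor$ and $L=\lceil A\log n\rceil$, where the constant $A$ is so large that $\lambda^L\leq n^{-2}$.

Discard from $Y(\bn)$ and $Y(\bn')$ the polynomials for which two of the words $w_i[1,L]$ coincide. They have probability at most $Cd^{-L}$. For a remaining $f'\in Y(\bn')$, delete the $p$-th digit of each word and keep the list $a$. The order of the $\beta_i$ is unchanged, so we obtain a polynomial $f\in Y(\bn)$. The map $f'\mapsto f$ is exactly $d^q$-to-one between the remaining sets. It therefore suffices to show that $I(f)=I(f')$ outside a set of probability $Cn^{-c}$.

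By Lemma \ref{return} and (\ref{deficient}), the following statements hold outside a set of probability
$$C\big(n\lambda^L+d^{L'}\exp(-c\,d^{L'})+L\lambda^{L'}\big)\leq Cn^{-c}.$$
\begin{enumerate}
\item[(i)] Neither polynomial has a marked vertex of level $\geq L$.
\item[(ii)] Every word of length $L'$ occurs in $w_1[1,p-1]$.
\item[(iii)] For both polynomials, no $k$-th iterate of a critical point with $p-L\leq k\leq p$ lies in a critical piece of level $L'$.
\end{enumerate}

The two polynomials have the same head of length $L$. So Lemma \ref{coding} identifies their pieces of level $\leq L$, preserving inclusions, critical pieces and the degrees $D(P)$. The forms (\ref{forms}) are therefore the same. It remains to compare the marked vertices $(P,j)$, where $P$ is critical of level $l$ and $1\leq l<L$.

For $j\geq1$, condition (M2) depends on the last $l$ digits of $w_j$, which are unchanged. For $j=0$ and $l<L'$, the vertex is marked for both polynomials, by (ii). For $j=0$ and $l\geq L'$, condition (M1) depends on the subwords of length $l+1$ that code pieces inside $P$. By (iii), none of these starts in $[p-L,p]$, so they are the same for $f$ and $f'$.

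Thus $\Lambda$ is the same for both polynomials. This completes the proof of Proposition \ref{expectation}.
\qed

\subsection{Proof of Theorem \ref{growth}}
The sum of $d^{|\bn|}$ over the vectors of length $n$ is $\asymp d^{qn}$. The unbalanced vectors contribute $O(d^{qn-n/2})$ to it. Since $1/I\leq1$, Propositions \ref{mass} and \ref{expectation} give $\Top_d(n)\asymp d^{qn}2^{-\log^*n}$. They also give
$$\Top_d(n+1)-d^q\,\Top_d(n)=O(d^{qn}n^{-c}),$$
and the right side is $o(\Top_d(n))$.
\qed

\section{Trees and pictographs}\label{sec:coarse}

In this section we prove the two statements of Theorem \ref{coarse}.

\subsection{Trees}
The tree, with its map $F$ and its local degrees, is a conjugacy invariant. So $\Tree_d(n)\leq\Top_d(n)$.

For the lower bound, take $\bn=(n,\ldots,n)$ and the event $\cE$ of Lemma \ref{typical}. On $\cE$ there are $O(\log n)$ marked vertices, so $b\leq n^C$. Each pictograph belongs to $d\,b$ elements of $Y(\bn)$. Hence the polynomials in $\cE$ have at least $d^{qn}n^{-C}$ different pictographs. We show that only $e^{o(n)}$ of these share a given tree.

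The tree determines the spine and the labels at each vertex. It also determines which edge carries each label in a gap. At most one label lies on the level curve itself. We reconstruct the diagrams in order of decreasing height.
\begin{itemize}
\item At an unmarked vertex, the diagram is the cyclic cover of an earlier diagram, branched over a known labelled position; see the proof of Lemma \ref{symmetry}(b). There is no choice.
\item At a marked vertex $(P,j)$ with $j\geq1$, the diagram is a circle with one labelled point and a labelled gap. Again there is no choice.
\item The lamination at $v_0$ is a single chord, determined by the local degrees. At a marked vertex $(P,0)$, the lamination is a matching of the $2D(P)$ preimages of the endpoints of this chord. We must choose the matching and a bijection between its $D(P)+1$ gaps and the edges below. There are at most $((2D(P))!)^2$ choices.
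\end{itemize}
Since $D(P)\leq Q\,2^{\log^*n}$ and there are $O(\log n)$ marked vertices, the total number of choices is $e^{o(n)}$. Therefore $\Tree_d(n)=d^{qn+o(n)}$.
\qed

\subsection{Cubic pictographs}
Let $d=3$, so that $\bn=(n)$. Set $L_0=\lfloor\log_3n\rfloor$ and $P_l=P_l(c_1)$. Here $b=2^{|\Sigma^-|}$. By Proposition \ref{mass}, we must show that $\E_\bn[1/b]\asymp2^{-L_0}$.

For $1\leq l\leq L_0$, choose a word $u_l$ of length $l+1$ with $P(u_l)\subset P_l$ and $P(u_l)\neq P_{l+1}$. By Lemma \ref{coding}, we may choose it as a function of the head of length $l+1$. By Lemma \ref{avoid}, it is absent from the second half of $w_1$ with probability at most $C\exp(-c\,3^{L_0-l})$. If it is present, then $(P_l,0)$ is marked. Summing over the first $l$ for which $u_l$ is absent, we obtain
$$\E_\bn[1/b]\leq2^{-L_0}+C\sum_{l=1}^{L_0}2^{-l}\exp(-c\,3^{L_0-l})\leq C\,2^{-L_0}.$$

For the opposite inequality, let $l=L_0+R$, where $R$ is a constant to be chosen. The exponent $\log_2D(P_l)$ is the number of $k$ with $0\leq k<l$ and $f^k(c_1)\in P_{l-k}$. By Lemma \ref{return}, its expectation is bounded independently of $l$ and $n$. So there is an absolute constant $D_0$ with $\Pr(D(P_l)>D_0)\leq1/4$.

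The $D(P_l)$ words coding $P_l$ depend only on the head of length $l$. Hence the probability that $D(P_l)\leq D_0$ and $f^k(c_1)\in P_l$ for some $k>l$ is at most
$$CnD_03^{-l}\leq CD_03^{-R}.$$
The probability of a return to $P_l$ with $1\leq k\leq l$ is at most $Cl\lambda^l$. Choose $R$ so that the sum of these two bounds is less than $1/4$ for all large $n$.

Then, with probability at least $1/4$, the event $\cE$ occurs and the orbit of $c_1$ never returns to $P_l$. In that case every marked vertex has level less than $l$, and Lemma \ref{typical}(2) gives $|\Sigma^-|\leq l+K_1$. Therefore $\E_\bn[1/b]\geq c\,2^{-L_0}$. This completes the proof of Theorem \ref{coarse}.
\qed

\bigskip
\end{document}
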